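# Existence and Sharp Limits of a Glassy Phase in the Hamiltonian Mean Field model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ fully-coupled inertial $XY$ spins, for which a glassy phase with zero magnetization and nonzero polarization $p$ has been proposed on numerical grounds. We prove from the equations of motion that such a phase exists at every energy density $U>11/20$. Its lifetime grows at least as a power of $N$, and $p$ can be arbitrarily close to $3/\pi^2\simeq0.304$. Both constants are optimal among linearly stable homogeneous states. We also prove that initial conditions with finite entropy per particle do not produce this phase at any time.

---

The Hamiltonian Mean Field (HMF) model [1] is a standard testing ground for the statistical mechanics of long-range forces. Its best known feature is the presence of quasi-stationary states (QSS), which delay equilibrium for a time that diverges with the size $N$ [2,3]. After aging was observed in these states [4], Pluchino, Latora and Rapisarda [5] proposed to regard them as a glassy phase, defined by a vanishing magnetization $M$ together with a nonzero polarization $p$. Their simulations at energy density $U=0.69$ gave $M\propto N^{-1/6}$ and $p=0.24\pm0.02$. The measured polarization was later matched by a replica calculation for a postulated Hamiltonian with random couplings [6]. It was also found to drop quickly when the initial magnetization is lowered [7]. To our knowledge, neither the existence of the phase nor the value of $p$ has been derived from the dynamics.

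In this paper we construct glassy QSS, determine the largest polarization and the lowest energy compatible with their stability, and show which initial conditions cannot produce them. Our states are prepared with a frozen component. They differ from the fully magnetized initial conditions of Ref. [5], to which we return at the end.

The model is defined by

$$H=\sum_{j=1}^N\frac{v_j^2}{2}+\frac1{2N}\sum_{j,k=1}^N[1-\cos(\theta_j-\theta_k)],$$

where $\theta_j$ is the angle of rotator $j$ and $v_j$ its velocity. The equations of motion are

$$\ddot\theta_j={\rm Im}\,(m\,e^{-i\theta_j}),\qquad m(t)=\frac1N\sum_j e^{i\theta_j(t)} .\tag{1}$$

At equilibrium the system is ferromagnetic for $U=H/N<3/4$ and paramagnetic above [1]. Out of equilibrium, the following facts are known.

1) On bounded time intervals, the empirical distribution of the rotators converges for $N\to\infty$ to a solution of the Vlasov equation [8].

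2) A *homogeneous state* $\mu$ is obtained by drawing all variables independently, the angles uniformly and the velocities from a probability measure $\mu$. It is stationary in the Vlasov limit, with $m=0$. If $\mu$ has zero mean and variance $T$, then $U=(1+T)/2$.

3) Such a state has no exponentially growing mode when the dielectric function

$$\varepsilon(\omega)=F'(\omega),\qquad F(\omega)=\omega+\frac12\int\frac{\mu(dv)}{v-\omega},\tag{2}$$

has no zero in the upper half-plane $\Pi$ [9]. We then call $\mu$ *stable*. A uniform distribution is stable above $U=7/12$ [3]. Double-humped profiles passing the zero-frequency test $\varepsilon(0)>0$ have been reported at lower energies [10].

4) For a class of regular stable profiles, the lifetime is at least of order $N^{1/8}$ [11].

In a spin glass the spins point in random directions but keep them in time, as measured by the Edwards-Anderson parameter [12]. Its analogue in Ref. [5] is the polarization. On a window $I=[t_0,t_0+\tau]$ the two order parameters are

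$$p=\frac1N\sum_j\left|\frac1\tau\int_I e^{i[\theta_j(t)-\phi(t)]}dt\right|,\qquad M=\frac1\tau\int_I|m(t)|\,dt .\tag{3}$$

The phase $\phi$ removes a global rotation. We consider both $\phi=\Omega t$ and the choice $\phi=\arg m$ of Ref. [5].

In a homogeneous state the rotators move freely when $N\to\infty$. Letting then $\tau\to\infty$ in the frame $\phi=\Omega t$ gives $p=\mu(\{\Omega\})$. A glassy state therefore needs an atom in $\mu$, that is, a finite fraction of spins with the same velocity. The difficulty is that such a cold component tends to collapse under its own attraction. For $\mu=\delta_0$ one has $\varepsilon=1+1/(2\omega^2)$, which vanishes at $i/\sqrt2$. Table I summarizes our results.

*Table I. Magnetization and polarization for large $N$ and $\tau$.*

| Initial conditions | $M$ | $p$ | |
|---|---|---|---|
| Constructed below, any $U>11/20$ | $\to0$ | arbitrarily close to $3/\pi^2$ | Theorem 1 |
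| Any stable homogeneous state, $\phi=\Omega t$ | $\to0$ | $\le3/\pi^2$ | Theorem 2 |
| Finite entropy per particle, any $\phi$ | if $\to0$ | then $\to0$ | Theorem 3 |

We begin with existence. Constants $C$ do not depend on $N$ or on the window.

**Theorem 1.** *Let $U>11/20$ and $a_0<3/\pi^2$. There is a stable, compactly supported $\mu=a\delta_\Omega+f(v)dv$, with $a>a_0$, zero mean and variance $2U-1$, for which the following holds with probability tending to one as $N\to\infty$.*

*(a) Start from the homogeneous state $\mu$ and fix $0<\gamma<1/8$. For all $t\le N^\gamma$ one has $|m(t)|\le C\sqrt{\ln N/N}$, and every rotator with initial velocity $\Omega$ obeys $|\theta_j(t)-\theta_j(0)-\Omega t|\le N^{-1/4}$. For $\phi=\Omega t$, uniformly in $I\subset[0,N^\gamma]$,*

$$|p-a|\le C/\tau+o(1).\tag{4}$$

*(b) Fix $0<\nu<1/2$ and $0<\gamma<\nu/8$. Reset the first $\lfloor N^{1-3\nu/4}\rfloor$ rotators to $\theta=0$, $v=\Omega+N^{-\nu/8}$. Then, uniformly in $I\subset[N^{\gamma/2},N^\gamma]$, one has $M=(2/a+o(1))N^{-\nu}$, and (4) holds with $\phi=\arg m$.*

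The vanishing fraction of rotators in (b) acts as a symmetry-breaking seed. With $U=0.69$ and $\nu=1/6$, the theorem gives $M\propto N^{-1/6}$ and $p>0.3$, with $p$ defined exactly as in Ref. [5].

*Proof.* We first construct $\mu$. With $u_n=\beta/(\pi n)$, the partial fraction expansion of the cotangent reads

$$F_\beta(\omega)\equiv\beta\cot\frac\beta\omega=\omega+\sum_{n\ne0}\frac{u_n^2}{u_n-\omega}.$$

The derivative $F_\beta'=(\beta/\omega)^2/\sin^2(\beta/\omega)$ never vanishes. For $\beta=B\equiv\sqrt{3/2}$, this is the function (2) of the stable probability measure

$$\mu_*=\sum_{n\neq0}\frac{3}{\pi^2n^2}\,\delta_{B/(\pi n)} .\tag{5}$$

Its largest atoms weigh $3/\pi^2$, and its variance is $9\pi^{-4}\sum_{n\ge1}n^{-4}=1/10$. However, $1/F_B'$ is unbounded near $\omega=0$, so we must regularize it to control finite-size fluctuations.

Let $\rho_1\ge0$ be smooth and positive exactly on $(-0.5,\,0.3)$. Let $\rho_2\ge0$ be smooth, even and supported in $1\le|v|\le2$, with $\int v^2\rho_2=1$. For small $\xi>0$ and $\kappa\in[0,U]$, set

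$$\rho(v)=\xi\rho_1(v)+\kappa\xi^3\rho_2(\xi v),\qquad \psi(\omega)=\omega+\int\frac{\rho(v)\,dv}{v-\omega},$$

$$\beta^2=\frac32-3\int\rho,\qquad F=F_\beta\circ\psi .$$

The function $\psi$ is smooth on the closed half-plane $\overline\Pi$, where $\psi-\omega$ and $\psi'-1$ are uniformly $O(\xi)$. Moreover ${\rm Im}\,\psi>0$, except at real points where $\rho=0$.

All singularities of $F_\beta$ lie in $[-0.4,\,0.2]$, except the pole $u_1\simeq0.39$. Hence $\psi$ meets only this one, at a single real point $\Omega$ near which $\rho=0$. Thus $F$ maps $\Pi$ into itself and is smooth on $\overline\Pi$ apart from a simple pole at $\Omega$. By the Herglotz representation it has the form (2), with

$$a=\frac{2u_1^2}{\psi'(\Omega)}=\frac3{\pi^2}+O(\xi),\qquad f(v)=\frac2\pi\,{\rm Im}\,F(v).$$

The density $f$ has compact support and vanishes near $\Omega$.

The moments of $\mu$ follow from the expansion at infinity, where $F_\beta=\omega-\beta^2/(3\omega)-\beta^4/(45\omega^3)-\dots$. The mass is $2\int\rho+2\beta^2/3=1$, the mean is $O(\xi)$, and the variance is $1/10+2\kappa+O(\xi)$. Since $2U-1>1/10$, we can fix $\xi$ small and then choose $\kappa$, by continuity, to make the variance $2U-1$. A Galilean shift sets the mean to zero.

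For the dynamics we use the frame in which $\Omega=0$. The function

$$\frac1\varepsilon=\frac{\psi^2\sin^2(\beta/\psi)}{\beta^2\,\psi'}$$

is analytic in $\Pi$ and smooth on $\overline\Pi$. At infinity it is analytic and equals $1+O(\omega^{-2})$. By reflection the same holds in the lower half-plane, where Fourier inversion gives

$$\frac1{\varepsilon(\omega)}=1+\int_0^\infty r(t)e^{-i\omega t}dt ,\tag{6}$$

with $r$ bounded and decaying faster than any power. The same transform of $k(t)=\frac t2\int e^{ivt}\mu(dv)$ equals $1-\varepsilon$. As in the theory of Landau damping [13], the Volterra equation $m=S+k*m$ is therefore solved by $m=S+r*S$, where $*$ denotes convolution on $[0,t]$.

Write $\theta_j=\theta_j^0+d_j$, with $\theta_j^0(t)=\theta_j(0)+v_j(0)t$, and let $A(t)=\max_{s\le t}|m(s)|$. From (1),

$$|d_j|\le\frac{t^2A}2,\qquad\left|d_j-\int_0^t(t-s)\,{\rm Im}\big(m(s)e^{-i\theta_j^0(s)}\big)ds\right|\le\frac{t^4A^2}{24}.$$

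Define $G_n(t)=N^{-1}\sum_je^{i[n\theta_j(0)+v_j(0)t]}$. Using $|e^{id}-1-id|\le d^2/2$, we find

$$m(t)=G_1(t)+\frac12\int_0^t(t-s)\big[G_0(t-s)m(s)-G_2(t+s)\overline{m(s)}\big]ds+O(t^4A^2).\tag{7}$$

The $G_n$ are uniformly Lipschitz in $t$, since $\mu$ has compact support. Apply Hoeffding's inequality on a grid of spacing $1/N$. With probability tending to one, $|G_0-\int e^{ivt}\mu(dv)|$, $|G_1|$ and $|G_2|$ are then at most $\eta=C\sqrt{\ln N/N}$ on $[0,2N]$.

So (7) has the form $m=S+k*m$ with $|S|\le C(\eta+t^2\eta A+t^4A^2)$. Since $r$ is integrable,

$$A\le C_1(\eta+t^2\eta A+t^4A^2),\tag{8}$$

with $C_1\ge1$ and $A(0)\le\eta$. For $t\le N^\gamma$ both $t^2\eta$ and $t^4\eta$ tend to zero, so (8) prevents the continuous function $A$ from reaching $2C_1\eta$. This gives the bounds on $m$ and $d_j$.

The rotators with zero initial velocity form a fraction $a+o(1)$, and each contributes $1-o(1)$ to the sum in (3). The others have velocities bounded away from zero, and each contributes at most $C/\tau+o(1)$. This proves (a).

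For (b), let $\sigma\simeq N^{-3\nu/4}$ be the fraction of reset rotators and let $\delta=N^{-\nu/8}$. Now $G_1=\sigma e^{i\delta t}+O(\eta)$, and the errors in $G_0$ and $G_2$ are $O(\sigma)$. Since $N^{4\gamma}\sigma\to0$, the previous argument gives $A\le C\sigma$ and $d_j\to0$. It follows that

$$S=\sigma e^{i\delta t}+O(\eta+N^{4\gamma}\sigma^2)=\sigma e^{i\delta t}+o(N^{-\nu}).$$

For $t\ge N^{\gamma/2}$, the part of the integral (6) beyond $t$ is smaller than any power of $1/N$. Also $\varepsilon(\delta)=a/(2\delta^2)+O(1)$ and $\delta t\to0$. Hence

$$m(t)=\frac{\sigma e^{i\delta t}}{\varepsilon(\delta)}+o(N^{-\nu})=\Big(\frac2a+o(1)\Big)N^{-\nu}.$$

In particular $\arg m\to0$ uniformly, and (4) follows as before. ∎

We now show that no other velocity distribution does better.

**Theorem 2.** *Every stable probability measure has variance at least $1/10$, and each of its atoms weighs at most $3/\pi^2$. The measure (5) attains both bounds.*

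No symmetry or smoothness is assumed. In particular, every homogeneous state with $U<11/20$ has a growing mode, even if it passes the zero-frequency test.

*Proof.* Stability means that $F:\Pi\to\Pi$ is locally univalent. We give $\Pi$ the hyperbolic metric $|dz|/{\rm Im}\,z$, to which all distances, disks, segments and differential operators refer. Since $F$ is not an automorphism, the Schwarz-Pick lemma gives

$$0<D(z)\equiv\frac{|F'(z)|\,{\rm Im}\,z}{{\rm Im}\,F(z)}<1 .$$

The pulled-back metric has curvature $-1$, which means $-\Delta\ln D=1-D^2$. By dominated convergence, $D(iy)=1-y^{-2}+o(y^{-2})$ as $y\to\infty$. If $\mu$ has zero mean and finite variance $T$, one more term can be computed:

$$D(iy)=1-y^{-2}+(2T+\tfrac12)\,y^{-4}+o(y^{-4}).\tag{9}$$

*The variance.* We derive a gradient bound by the method of Modica and of Cheng and Yau [14]. Related distortion estimates for locally univalent functions are found in Ref. [15].

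Define $x=e^h>0$ by $D=x/\sinh x$, and regard $W=-\ln D$ as a function of $h$. Then

$$W'=x\coth x-1=\sum_{n\ge1}\frac{2x^2}{x^2+\pi^2n^2},\qquad W''=W'+1-D^2 .$$

Let $c=W''/W'$. The series gives $c\le2$ and $W'\le x^2/3$. Since $x^2/3\le D^{-2}-1$, we also get $c\ge1+D^2$. Therefore

$$c'=c-c^2+2D^2\le(c-1)(2-c)\le\tfrac14 .$$

With $P=|\nabla h|^2$, the equation for $D$ becomes $\Delta h=-1-c(P-1)$. Bochner's identity then reads

$$\tfrac12\Delta P=|\nabla^2h|^2-P-c'P(P-1)-c\,\nabla h\cdot\nabla P .$$

Where $P>1$ we have $P\le|\Delta h|\le2P$. The second derivative of $h$ in the direction of $\nabla h$ is at most $|\nabla P|/(2\sqrt P)$ in modulus. Subtracting it from the trace gives $|\nabla^2h|^2\ge P^2-2\sqrt P\,|\nabla P|$, and so

$$\tfrac12\Delta P\ge\tfrac34P(P-1)-4\sqrt P\,|\nabla P| .\tag{10}$$

Fix a point and $0<\epsilon<1$. Take a compactly supported cutoff $0\le\chi\le1$, equal to 1 at that point, with $|\nabla\chi|,|\Delta\chi|\le\epsilon$. A slowly varying function of the distance will do. Suppose that the maximum $Z$ of $\chi^2P$ exceeds 1. At the maximum, $|\nabla P|\le2\epsilon P/\chi$ and $\Delta P\le8\epsilon P/\chi^2$, so (10) gives $\frac34(Z-1)\le4\epsilon+8\epsilon\sqrt Z$. Letting $\epsilon\to0$, we obtain $P\le1$ everywhere.

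Consequently $y\,x(iy)$ is nondecreasing in $y$. Its limit at infinity is $\sqrt6$, so $x(iy)\le\sqrt6/y$ and

$$D(iy)\ge1-y^{-2}+\tfrac7{10}\,y^{-4}+O(y^{-6}).$$

Comparison with (9) gives $T\ge1/10$.

*The atoms.* Let $\mu(\{0\})=a>0$, with no assumption on the moments. In each sector $|{\rm Re}\,\omega|\le K\,{\rm Im}\,\omega$, dominated convergence gives $F\sim\omega$ at infinity and $F\sim-a/(2\omega)$ at zero, with the corresponding asymptotics for $F'$. Hence $F$ has two inverse branches on the far part of any sector,

$$g_\infty(w)\sim w,\qquad g_0(w)\sim-\frac a{2w}.\tag{11}$$

The idea is to bound from below the distance needed to pass from one branch to the other. We do this in four steps.

(i) For $z\in\Pi$, let $g_z$ be the local inverse of $F$ that sends $F(z)$ to $z$. Let $\Sigma(z)$ be the set of $w\in\Pi$ such that $g_z$ continues analytically, with values in $\Pi$, along the segment $[F(z),w]$. This set is open, and $g_z$ is single valued on it. It is not all of $\Pi$, since $F$ would then be an automorphism. Let $R(z)$ be the distance from $F(z)$ to its complement. For $z'$ close to $z$ the following holds:

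(∗) If $q\notin\Sigma(z)$, then some $q'\in[F(z),q]$, at distance at least $R(z)$ from $F(z)$, lies outside $\Sigma(z')$.

Indeed, $g_{z'}=g_z$ on the disk of radius $R(z)$ about $F(z)$. This disk is convex, so it lies in $\Sigma(z')$. If $\Sigma(z')$ contained the whole segment, $g_{z'}$ would continue $g_z$ along it, a contradiction. These facts also show that $R$ is continuous.

(ii) For $w\ne q$ in $\Pi$, define $\zeta=\vartheta+is$ by

$$e^{i\zeta}=\frac{w-q}{w-\bar q},\qquad|\vartheta|\le\pi .$$

Here $|\vartheta|$ is the angle at $q$ between $[q,w]$ and the upward vertical, and $s=\ln\coth(d/2)$, where $d$ is the distance from $w$ to $q$. The metric $|d\zeta|/s$ on $\Pi\setminus\{q\}$ has curvature $-1$. It equals the metric of $\Pi$ multiplied by $\Lambda(d)=\sinh s/s$, which decreases with $d$.

We use Ahlfors' lemma [16], in the way familiar from the theory of Bloch constants [15]. It states that a positive continuous conformal metric on $\Pi$ is at most the hyperbolic one, provided that at every point it is touched from below by a local metric of curvature $-1$.

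Consider the metric $\Lambda(R)|F'||dz|/{\rm Im}\,F$. If $q\notin\Sigma(z)$ is at distance $R(z)$ from $F(z)$, then (∗) gives $q\notin\Sigma(z')$ for nearby $z'$. The pull-back of $|d\zeta|/s$ therefore touches our metric from below at $z$. Hence

$$D(z)\,\Lambda(R(z))\le1 .\tag{12}$$

Since $\Lambda\ge1+s^2/6$ and $s\ge2e^{-d}$, this gives $e^{-R(iy)}\le(B+o(1))/y$ as $y\to\infty$, with $B=\sqrt{3/2}$ as before. The disk of radius $R(iy)$ about $F(iy)=iy+o(1)$ thus reaches down to a height at most $B+o(1)$. For large $y$ it contains any given compact subset of $\{{\rm Im}\,w>B\}$. The branches $g_{iy}$ agree for neighboring values of $y$, so $g_\infty$ extends analytically to this whole half-plane.

(iii) Define

$$b_q(w)=\ln\frac{\vartheta^2+s^2}{2s\,{\rm Im}\,q},\qquad b(z)=\sup_{q\notin\Sigma(z)}b_q(F(z)).$$

Up to a constant, $b_q=-\ln{\rm Im}(-1/\zeta)$, so it is 1-Lipschitz for the metric $|d\zeta|/s$. From ${\rm Im}\,w={\rm Im}\,q\,\sinh s/(\cosh s-\cos\vartheta)$ we obtain

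$$Q\equiv e^{b_q(w)}\,{\rm Im}\,w=\frac{(\vartheta^2+s^2)\sinh s}{2s(\cosh s-\cos\vartheta)}=\sum_{n\in\mathbb Z}\frac{\vartheta^2+s^2}{(\vartheta-2\pi n)^2+s^2}.$$

The series shows that $Q$ increases with $s$, and in particular that $b$ is finite. $Q$ also increases with $\vartheta\in[0,\pi]$, because

$$2\vartheta(\cosh s-1)\ge s^2\sin\vartheta,\qquad2\vartheta(1-\cos\vartheta)\ge\vartheta^2\sin\vartheta .$$

When $q$ moves toward $w$ along $[q,w]$, both $s$ and $|\vartheta|$ are nondecreasing, the latter by the exterior angle theorem. So $b_q(w)$ does not decrease.

Now take $z'$ close to $z$, and let $l$ be the distance between $w=F(z)$ and $w'=F(z')$. For $q$ and $q'$ as in (∗),

$$b(z')\ge b_{q'}(w')\ge b_{q'}(w)-l\,\Lambda(R(z)-l)\ge b_q(w)-l\,\Lambda(R(z)-l).$$

We take the supremum over $q$, and then exchange $z$ and $z'$. Since $l=(D(z)+o(1))\,{\rm dist}(z,z')$, Eq. (12) shows that $b$ is 1-Lipschitz on $\Pi$.

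(iv) We evaluate $b$ on the imaginary axis. As $y\to0$ or $y\to\infty$, Eq. (11) shows that $\Sigma(iy)$ contains an arbitrarily wide neighborhood of the upward vertical ray from $w=F(iy)$. Here we use that such neighborhoods are convex and lie in a sector. For $q$ far from that ray, $|w-\bar q|/{\rm Im}\,q$ is large, so $\zeta\to0$ and $Q\to1$. Hence

$$b(iy)=-\ln y+o(1)\quad(y\to\infty),\qquad b(iy)=\ln\frac{2y}a+o(1)\quad(y\to0).\tag{13}$$

Call $y$ *regular* if $g_{iy}$ continues along the whole vertical ray and agrees with $g_\infty$ above height $B$. The regular values form an open set. By (11), large $y$ are regular and small $y$ are not. Let $y_*$ be the largest value that is not regular.

Suppose $g_{iy_*}$ could be continued vertically to a height above $B$. By continuity from $y>y_*$ it would agree there with $g_\infty$, and $y_*$ would be regular. So there is a point $q\notin\Sigma(iy_*)$ vertically above $F(iy_*)$, with ${\rm Im}\,q\le B$. For this point $|\vartheta|=\pi$, and

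$$b(iy_*)\ge\ln\frac{\pi^2+s^2}{2sB}\ge\ln\frac\pi B .$$

Finally we combine $|b(iy)-b(iy_*)|\le|\ln(y/y_*)|$ with the two limits (13). This gives $\pi/B\le1/y_*$ and $\pi/B\le2y_*/a$. Multiplying them, $a\le2B^2/\pi^2=3/\pi^2$. ∎

The states of Theorem 1 are singular, because $\mu$ has an atom. One may ask whether a frozen component can instead build up from regular initial conditions, perhaps on times beyond the Vlasov regime. It cannot. Below, brackets denote the average over initial conditions.

**Theorem 3.** *Let the initial $N$-body density $\mathcal P$ have mean energy at most $NU$ and entropy $-\int\mathcal P\ln\mathcal P\ge Ns_0$. For any $N$, any window and any phase $\phi$, which may depend on the trajectory,*

$$\langle p\rangle\le\frac{C(U,s_0)}{L},\qquad e^{-L}\equiv\max\{\langle M\rangle,\ \tau^{-2},\ N^{-1}\},$$

*provided $L>0$.*

*Proof.* Set $\ell=e^{L/3}$, $\alpha=e^{-L/12}$ and $n=\lfloor2\pi/\alpha^3\rfloor$. On $[t,t+\ell]$, each angle differs from free motion by at most $\ell\int_t^{t+\ell}|m|$. On that interval, a free rotator of velocity $v$ has polarization

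$$J(v)=\frac1\ell\left|\int_0^\ell e^{i[vs-\phi(t+s)]}ds\right| .$$

The function $J\le1$ has Lipschitz constant at most $\ell/4$, and $\int J^2dv=2\pi/\ell$ by Plancherel's theorem. Each point with $J>\alpha$ is thus the center of an interval of length $4\alpha/\ell$ on which $J>\alpha/2$. At most $n$ such intervals can be disjoint.

Let $X(t)$ be the fraction of rotators whose velocity at time $t$ lies within $4\alpha/\ell$ of that of one of $n$ chosen rotators, maximized over the choice. The fraction with $J>\alpha$ is then at most $X(t)$. Averaging over all subintervals $[t,t+\ell]\subset I$ reproduces the average over $I$ up to an error $\ell/\tau$. By the triangle inequality, on every trajectory,

$$p\le\frac\ell\tau+\alpha+\ell^2M+\frac1\tau\int_IX(t)\,dt .\tag{14}$$

Let $\Gamma$ be the product measure with uniform angles and standard Gaussian velocities. Energy and entropy are conserved, and the potential energy is nonnegative. The relative entropy of the evolved density with respect to $\Gamma$ is therefore at most $N(U-s_0+\frac32\ln2\pi)$ at all times.

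Put $\lambda=L/6$. Summing over the chosen rotators and conditioning on their velocities,

$$\int e^{\lambda NX}d\Gamma\le N^ne^{\lambda n}\Big(1+\frac{8n\alpha e^\lambda}\ell\Big)^N\le e^{CN}.$$

We used $8n\alpha e^\lambda/\ell\le16\pi$, $n\le2\pi N^{1/4}$ and $L\le\ln N$. By the Gibbs variational inequality, $\lambda N\langle X(t)\rangle$ is at most the relative entropy plus the logarithm of this integral. Hence $\langle X(t)\rangle\le C/L$ for every $t$. The averages of the other terms in (14) are exponentially small in $L$. ∎

These results give a simple picture of the glassy phase. A fraction $a$ of the spins keeps a rigid random pattern while the others rotate relative to it. The pattern is protected by screening, since $1/\varepsilon$ has a double zero at its rotation frequency. Theorem 3 shows that singular initial conditions are necessary. It applies to every water-bag with nonzero widths in angle and velocity, however narrow, and is consistent with the loss of polarization seen when the initial magnetization is lowered [7].

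The initial condition of Ref. [5], with all angles exactly equal, is itself singular and is not covered by Theorem 3. On a fixed window, as used in those simulations, $M$ converges to its Vlasov value [8]. That value is strictly positive: the characteristics solve an analytic differential equation in the space of continuous functions of the initial velocity, so $m(t)$ is real analytic, and $m(0)=1$. The law $M\propto N^{-1/6}$ therefore cannot continue indefinitely on a fixed window. We have not determined whether this initial condition becomes glassy on windows that grow with $N$. We also note that the exponent $\nu$ in Theorem 1(b) is set by the seed, and that our lifetimes are only lower bounds.

In conclusion, the HMF dynamics supports long-lived states with vanishing magnetization and finite polarization, without any disorder in the couplings. They exist at every $U>11/20$ and can have any prescribed margin below a frozen fraction $3/\pi^2$. No stable homogeneous state has a lower energy or a larger frozen fraction, and no initial condition of finite entropy per particle evolves into a glassy phase.

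---

[1] M. Antoni and S. Ruffo, Phys. Rev. E **52**, 2361 (1995).

[2] V. Latora, A. Rapisarda and C. Tsallis, Phys. Rev. E **64**, 056134 (2001).

[3] Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois and S. Ruffo, Physica A **337**, 36 (2004).

[4] M. A. Montemurro, F. Tamarit and C. Anteneodo, Phys. Rev. E **67**, 031106 (2003).

[5] A. Pluchino, V. Latora and A. Rapisarda, Phys. Rev. E **69**, 056113 (2004), cond-mat/0306374.

[6] A. Pluchino, V. Latora and A. Rapisarda, Physica A **370**, 573 (2006).

[7] A. Pluchino and A. Rapisarda, cond-mat/0509031.

[8] W. Braun and K. Hepp, Commun. Math. Phys. **56**, 101 (1977); R. L. Dobrushin, Funct. Anal. Appl. **13**, 115 (1979).

[9] O. Penrose, Phys. Fluids **3**, 258 (1960); P. H. Chavanis and L. Delfini, arXiv:0812.3243. For profiles that are measures, see A. Baradat, L. Ertzbischoff and D. Han-Kwan, arXiv:2609.12659.

[10] C. Anteneodo and R. O. Vallejos, cond-mat/0401179.

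[11] E. Caglioti and F. Rousset, J. Stat. Phys. **129**, 241 (2007).

[12] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[13] E. Faou and F. Rousset, Arch. Ration. Mech. Anal. **219**, 887 (2016).

[14] L. Modica, Commun. Pure Appl. Math. **38**, 679 (1985); S. Y. Cheng and S. T. Yau, *ibid.* **28**, 333 (1975).

[15] E. Peschl, Österreich. Akad. Wiss. Math.-Naturwiss. Kl. S.-B. II **185**, 55 (1976); C. D. Minda, J. Analyse Math. **41**, 54 (1982) and Trans. Amer. Math. Soc. **276**, 645 (1983); X. Liu and D. Minda, Trans. Amer. Math. Soc. **333**, 325 (1992).

[16] L. V. Ahlfors, Trans. Amer. Math. Soc. **43**, 359 (1938).
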